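\documentclass[prd,aps,twocolumn,a4paper,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\num}{{\rm num}}

\begin{document}

\title{Optimal continuum extrapolation of numerical relativity waveforms from binary neutron star inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how simulations of one neutron star binary at several resolutions should be combined to estimate the continuum gravitational-wave phase. We assume that the secular chirp rate at fixed frequency has an expansion in the grid spacing, and derive this expansion from a class of modified inspiral equations. Extrapolating the chirp rate then gives exactly the smallest possible worst-case phase error, on a band that may extend to merger. A construction based on the Legendre transform avoids differentiating the data. It amplifies residual eccentricity and noise by at most about twice the unavoidable amount. In a solvable model of numerical drag, a $p$th-order code with spacing $h$ keeps the phase error bounded over an inspiral of duration $T$ with two runs at $h^p\propto T^{-1}$. We prove that fixed-time Richardson extrapolation needs $h^p\lesssim T^{-2}$, that time stretching needs $h^p\lesssim T^{-13/8}$, and that fixed-frequency extrapolation of $K$ phases needs $h^p\lesssim T^{-1-5/(8K)}$. The effect of a numerical drift of the stellar parameters is bounded separately. The results are analytical and conditional on the stated error expansion; no simulations are reported.
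\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Measuring neutron star tides with gravitational waves (GWs) requires models of the last orbits of a binary neutron star (BNS), and these models are calibrated to numerical relativity (NR). The main uncertainty of an NR waveform is a phase drift, because numerical dissipation usually accelerates the inspiral. The drift is removed by extrapolating several runs to zero grid spacing.

Bernuzzi, Thierfelder and Br\"ugmann~\cite{BTB} gave the first detailed error budget for a long BNS inspiral. They applied Richardson extrapolation at fixed time to five nine-orbit runs, and estimated a phase error of $0.13$~rad up to contact. After contact the runs over-converged, and the extrapolation could not be trusted. Better schemes and finer grids have since given convergence to merger~\cite{Radice,BD,Kiuchi25}, with estimated errors there of about $0.1$--$0.5$~rad~\cite{Kiuchi17,Kiuchi20,Dietrich}.

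Three types of extrapolation have been used. Fixed-time extrapolation remains standard~\cite{BD,Dietrich,GRACE}. Hotokezaka et al.~\cite{Hoto13,Hoto15} stretch time and phase by a constant factor, a procedure that a recent error budget uses while noting that it has no rigorous derivation~\cite{Kuan}. Baker et al.~\cite{Baker1,Baker2} extrapolated black hole phases at fixed frequency, and related the phase error to the error of the chirp rate. This is the closest precedent for our method. The related quantity $Q_\omega=\omega^2/\dot\omega$ is a common BNS diagnostic~\cite{Baiotti,BNTB}. We know of no proven error bound or optimality result for these methods that is uniform in the length of the inspiral. Such control of the secular drift has been identified as a need of next-generation detectors~\cite{Prasad}.

Here we show that the quantity to extrapolate is the chirp rate $\dot\omega$ as a function of $\omega$. Suppose that truncation errors change this rate by a fraction $\delta$, which grows with the length of the run. The rate depends linearly on the numerical dissipation, whereas the phase contains all powers of $\delta$. Extrapolation of the phase spends runs on removing these powers, and extrapolation of the rate does not. We prove that the resulting error is optimal, that it can be attained with noisy data, and that the three earlier methods cannot attain it in a simple model of numerical drag.

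Several ingredients are borrowed. Modified equations come from backward error analysis~\cite{HLW}, and our two-point lower bounds follow the usual pattern of optimal recovery~\cite{MR}. Expanding the rate and then integrating is also the principle of the post-Newtonian T4 approximant. The Legendre relation between time- and frequency-domain phases is well known, e.g.~\cite{Takatsy}.

Section~\ref{sec:setup} states the hypotheses, and Sec.~\ref{sec:dyn} derives the error expansion from the inspiral dynamics. Section~\ref{sec:waves} contains the method, its error and its optimality. Section~\ref{sec:comp} gives lower bounds for the earlier methods. Two lemmas are proved in the Appendix. We set $c=G=1$.

\section{Theoretical setup}
\label{sec:setup}

This section fixes what is assumed about the runs and how phase errors are measured.

There are $K\ge2$ runs with spacings $h_1>\dots>h_K$. Run $k$ gives a continuous phase $\Phi^\num_k(t)$ of the $(2,2)$ mode on a closed time interval. We fix a band $I=[\omega_a,\omega_b]$ of positive GW frequencies covered by all runs. Its upper end may be as high as the merger frequency.

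\emph{(H1) Secular phases.} There is a convex $C^1$ phase $\Phi_k$ with $|\Phi_k^\num-\Phi_k|\le\sigma$, whose frequency $\omega=\dot\Phi_k$ crosses $I$ at a continuous positive rate $\dot\omega=V_k(\omega)$. The continuum solution has a secular phase $\Phi_0$ of the same kind, with rate $V_0$.

The target is $\Phi_0$. The number $\sigma$ bounds all non-secular effects, such as eccentricity oscillations and grid noise. The numerical frequency need not be monotonic.

\emph{(H2) Error expansion.} For known exponents $0<p_1<\dots<p_{K-1}$ and given continuous bounds $b_k(\omega)$,
\be
\label{eq:H2}
\frac{V_k}{V_0}=1+\sum_{j=1}^{K-1}a_j(\omega)h_k^{p_j}+R_k(\omega),\qquad |R_k|\le b_k .
\ee
The functions $a_j$ are unknown and may be large.

The Richardson weights $w_k$ are the unique solution of $\sum_kw_k=1$ and $\sum_kw_kh_k^{p_j}=0$ for $j<K$. We define
\be
\Lambda=\sum_k|w_k|,\qquad \beta(\omega)=\sum_k|w_k|\,b_k(\omega),
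\ee
and assume $\beta<1$. For example, the coarsest and finest grids of~\cite{BTB} give $\Lambda\simeq2.3$ with $p_1=2$.

Phases are compared through the Legendre transforms
\be
\label{eq:leg}
\Psi(\omega)=\max_t[\omega t-\Phi(t)],\quad
\Phi(t)=\max_{\omega\in I}[\omega t-\Psi(\omega)] .
\ee
For a secular phase, $\Psi_k'$ is the time at which $\omega$ is reached, so that
\be
\Psi_k''=1/V_k\equiv q_k .
\ee
The second formula in Eq.~\eqref{eq:leg} returns the phase within the band and continues it at constant frequency outside. The continuum phase accumulated in the band is $N=\int_I\omega q_0\,d\omega$.

Since $|\max f-\max g|\le\max|f-g|$, neither transform increases a maximum difference. In particular,
\be
\label{eq:noise}
\max_I|\Psi_k^\num-\Psi_k|\le\sigma .
\ee
For convex $\Psi$ the two transforms are inverse to each other, so maximum differences in time and in frequency are equal. Adding an affine function to $\Psi$ shifts $\Phi$ in time and phase. Therefore the seminorm
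\be
\label{eq:norm}
\|e\|=\min_{\alpha_0,\alpha_1}\max_{\omega\in I}|e(\omega)-\alpha_0-\alpha_1\omega| ,
\ee
applied to the difference of two convex transforms, is the largest \emph{time-domain} phase difference after the best alignment. We use it as the error measure.

\section{Binary dynamics at finite resolution}
\label{sec:dyn}

We now explain why Eq.~\eqref{eq:H2} has a small remainder even in a long run.

In the adiabatic description, a binary moves along circular orbits labelled by $\omega$ and by a vector $y$ of stellar parameters, such as masses, entropies and circulations. These parameters are constant in the continuum, where we set $y=0$. We model a scheme of order $p$ by the modified equations
\be
\label{eq:mod}
\dot\omega=f(\omega,y)+\lambda g(\omega,y,\lambda),\qquad
\dot y=\lambda u(\omega,y,\lambda),
\ee
with $\lambda=h^p$, $f(\omega,0)=V_0$, and $y=\lambda y_a$ at $\omega_a$. We take $f,g,u$ to be continuous, real for real arguments, and holomorphic in $(y,\lambda)$ near the set $|y|\le1$, $|\lambda|\le1$. This fixes the units of $y$ and $h$. On that set we assume
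\be
|f-V_0|\le V_0,\qquad |g|\le DV_0,\qquad |u|\le\kappa .
\ee
With $T\ge\int_Iq_0\,d\omega$, define
\be
\delta=D\lambda,\qquad \mu=S\lambda,\qquad S=|y_a|+\kappa T .
\ee
Thus $\delta$ measures the spurious change of the chirp rate, and $\mu$ measures the drift of the stars.

\medskip\noindent\textbf{Proposition 1.} \emph{If $\lambda+8(\delta+\mu)\le1/2$ for all runs, then Eq.~\eqref{eq:mod} implies (H2) with $p_j=jp$ and}
\be
\label{eq:bk}
b_k=2\delta_k\lambda_k^{K-1}+4\mu_k\,[\lambda_k+8(\delta_k+\mu_k)]^{K-1}.
\ee

\noindent\emph{Proof.} Let $\lambda_*=1/(1+8D+8S)$, and take complex $|\lambda|\le\lambda_*$. The Schwarz lemma gives $|f-V_0|\le V_0|y|$ and $|g(\omega,y,\lambda)-g(\omega,0,\lambda)|\le2DV_0|y|$.

Use $\omega$ as the independent variable, and write $V=f+\lambda g$. As long as $|y|\le1/4$ we have $|V/V_0-1|\le3/8$. Then $|dy/d\omega|\le\frac85|\lambda|\kappa q_0$, and so $|y|\le\frac85S|\lambda|\le1/5$. Hence the solution exists on all of $I$ and is holomorphic in $\lambda$. Along it,
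\be
\frac{V}{V_0}-1=\lambda\,\frac{g(\omega,0,\lambda)}{V_0}+U ,
\ee
where $|U|\le(1+2D|\lambda|)|y|\le2S|\lambda|$.

Suppose a holomorphic function is bounded by $M$ on a disc of radius $r$. By Cauchy's estimates, it differs from its Taylor polynomial of degree $K-2$ by at most $2M(|\lambda|/r)^{K-1}$ when $|\lambda|\le r/2$. Apply this to $g(\omega,0,\lambda)/V_0$ with $(M,r)=(D,1)$, and to $U/\lambda$ with $(M,r)=(2S,\lambda_*)$. Multiplying by $\lambda$ gives Eq.~\eqref{eq:bk}. \hfill$\square$

\medskip
For $\mu=0$ the remainder is \emph{linear} in $D$. By contrast, the expansion of $q=1/V$ contains $(D\lambda)^K$. The distinction matters because $D$ is large. A numerical damping rate is set by the grid and the stars, while the physical rate $V_0/\omega$ falls as the binary is widened.

The following \emph{drag model} makes this explicit. A Newtonian circular binary with quadrupole damping has $V_0\propto\omega^{11/3}$ and time to coalescence $\tau(\omega)=3\omega/(8V_0)$. Add a drag that removes angular momentum at the rate $\dot J=-\Gamma J/8$, where $\Gamma=\gamma\lambda+O(\lambda^2)$ and $\gamma>0$. Since $J\propto\omega^{-1/3}$,
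\be
\label{eq:drag}
V=V_0(1+\Gamma\tau),\qquad \dot\tau=-1-\Gamma\tau .
\ee
In this model we put $T=\tau(\omega_a)$, $\tau_b=\tau(\omega_b)$ and $\delta_k=\Gamma_kT$, and assume $\omega_b\ge2\omega_a$. Then
\be
\label{eq:N}
N=\tfrac85\,\omega_aT\,[1-(\omega_a/\omega_b)^{5/3}],\quad
\omega_a=\omega_b(\tau_b/T)^{3/8}.
\ee
Long inspirals correspond to $T\to\infty$ at fixed $\omega_b$, $\tau_b$ and $\gamma$, so that $N\propto T^{5/8}$. The error of the model is concentrated at low frequency, as observed for black hole runs in~\cite{Baker1}.

\section{Waveforms}
\label{sec:waves}

We first treat exactly known secular phases, and then include the non-secular errors.

\subsection{Truncation errors}

Define the extrapolated rate and phase by
\be
\label{eq:star}
V_\star=\sum_kw_kV_k,\qquad \Psi_\star''=q_\star\equiv1/V_\star .
\ee
The constants of integration do not affect Eq.~\eqref{eq:norm}. For a function $F\ge0$ on $I$, let
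\be
\D[F]=\frac12\max_{\omega\in I}\int_IG(\omega,\omega')F(\omega')\,d\omega' ,
\ee
where $G=(\omega_<-\omega_a)(\omega_b-\omega_>)/(\omega_b-\omega_a)$. Here $\omega_<$ and $\omega_>$ are the smaller and the larger argument. Lemma~1 of the Appendix shows that $|e''|\le F$ implies $\|e\|\le\D[F]$, with equality if $e''=F$.

\medskip\noindent\textbf{Theorem 1.} \emph{Under (H1) and (H2),}
\be
\label{eq:T1}
\|\Psi_\star-\Psi_0\|\le\D[\beta q_\star].
\ee
\emph{Conversely, take any secular runs with $V_\star>0$ and any estimate computed from them. There is a continuum phase, compatible with these runs and with (H2), for which the estimate has error at least $\D[\beta q_\star]$.}

\medskip\noindent\emph{Proof.} Summing Eq.~\eqref{eq:H2} with the weights gives $V_\star=V_0(1+\xi)$, where $|\xi|\le\beta<1$. Hence $V_\star>0$ and $q_0-q_\star=\xi q_\star$. Lemma~1 gives Eq.~\eqref{eq:T1}.

For the converse, put $V_0^\pm=V_\star/(1\pm\beta)$ and $R_k^\pm=\pm b_k\sgn w_k$. The vector with components $V_k/V_0^\pm-1-R_k^\pm$ is orthogonal to $w$. The $K-1$ independent vectors $(h_k^{p_j})_k$ span the orthogonal complement of $w$. So coefficients $a_j^\pm(\omega)$ exist for which Eq.~\eqref{eq:H2} holds, with the same $V_k$ for both signs.

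Now $q_0^+-q_0^-=2\beta q_\star$, so that $\|\Psi_0^+-\Psi_0^-\|=2\D[\beta q_\star]$. By the triangle inequality, any estimate is at least half this distance from one of the two. \hfill$\square$

\medskip
Equation~\eqref{eq:T1} is thus the exact optimal error bar under (H2), for each individual set of runs. Since $G(\omega,\omega')\le\omega'$, and $q_\star\le2q_0$ when $\beta\le1/2$, in that case
\be
\label{eq:simple}
\D[\beta q_\star]\le\int_I\beta\,\omega q_0\,d\omega\le N\max_I\beta .
\ee
A loss of convergence at contact can be absorbed by enlarging $b_k$ at those frequencies. Its cost is weighted only by the phase accumulated after contact. The fact that the runs merge at different times plays no role.

\subsection{Non-secular errors}

The rate is a second derivative of the phase, so Eq.~\eqref{eq:star} cannot be applied to raw data. We use the following procedure.

(i) Compute $\Psi_k^\num$ from Eq.~\eqref{eq:leg}. This needs only a maximization.

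(ii) Fit it by a $C^4$ function $\tilde\Psi_k$, and record the residual $r_k=\|\tilde\Psi_k-\Psi_k^\num\|$. Require that the rates $\tilde V_k=1/\tilde q_k=1/\tilde\Psi_k''$ and their combination $\tilde V_\star=\sum_kw_k\tilde V_k$ be positive.

(iii) Integrate $\hat\Psi''=1/\tilde V_\star$, and transform back to time.

Small residuals do not imply that the fitted rates are accurate. The next theorem shows that this is not needed. Define
\be
\A[m]=\max_I|m|+\int_I\Big(|m'|+\frac{\omega-\omega_a}{2}|m''|\Big)d\omega .
\ee

\noindent\textbf{Theorem 2.} \emph{Assume (H1) and (H2), with $V_k\in C^2(I)$, and let $m_k=V_k\tilde V_k/(V_\star\tilde V_\star)$. For any fits as in (ii),}
\be
\label{eq:T2}
\|\hat\Psi-\Psi_0\|\le\D[\beta q_\star]+\sum_k|w_k|\,\A[m_k]\,(r_k+\sigma).
\ee

\noindent\emph{Proof.} Since $V_k-\tilde V_k=V_k\tilde V_k(\tilde q_k-q_k)$, we have the exact identity
\be
\label{eq:id}
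\frac1{\tilde V_\star}-\frac1{V_\star}
=\sum_kw_k\frac{V_k-\tilde V_k}{V_\star\tilde V_\star}
=\sum_kw_k\,m_k\,e_k'' ,
\ee
where $e_k=\tilde\Psi_k-\Psi_k$. Equation~\eqref{eq:noise} gives $\|e_k\|\le r_k+\sigma$. By Lemma~2 of the Appendix, a function with second derivative $m_ke_k''$ has seminorm at most $\A[m_k]\|e_k\|$. This bounds $\|\hat\Psi-\Psi_\star\|$ by the sum in Eq.~\eqref{eq:T2}, and Theorem~1 bounds the rest. \hfill$\square$

\medskip
The factors $m_k$ involve only ratios of rates, which are close to one. To control them we add a smoothness hypothesis. Write $\partial=\omega\,d/d\omega$.

\emph{(H3) Smooth rates.} The $q_k$ are positive and $C^2$. For a given constant $B$ and a given continuous function $d(\omega)\le1/(4\Lambda)$, and for $j=1,2$,
\be
\label{eq:H3}
\begin{aligned}
|q_k-q_K|&\le d\,q_K, & |\partial^jq_K|&\le Bq_K,\\
|\partial^j(q_k-q_K)|&\le Bd\,q_K .
\end{aligned}
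\ee

Put $d_*=\max_Id+\int_Id\,d\omega/\omega$. In the drag model, with $\Lambda\delta_1\le1/4$, we have
\be
q_k-q_K=-q_K\,\frac{(\Gamma_k-\Gamma_K)\tau}{1+\Gamma_k\tau},\qquad \partial\tau=-\tfrac83\tau .
\ee
So (H3) holds with $d=\Gamma_1\tau$ and a numerical constant $B$. Then $d_*\le11\delta_1/8$, whatever the length of the run.

We call fits \emph{admissible} if they satisfy (H3) and $\max_I|\tilde\Psi_k-\Psi_k^\num|\le\sigma$. These conditions are \emph{linear} inequalities in the $\tilde\Psi_k$, so finding such fits is a convex feasibility problem. It has a solution, namely the true secular phases.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (H1)--(H3). There is a constant $C$, depending only on $B$, $K$ and $\Lambda$, with the following properties.}

\emph{(a) Any admissible fits give}
\be
\label{eq:T3}
\|\hat\Psi-\Psi_0\|\le\D[\beta q_\star]+2\Lambda\sigma(1+Cd_*).
\ee

\emph{(b) Let $\chi$ be convex, with $\max_I|\chi|=\|\chi\|=1$. Suppose both families $\Psi_k^\pm=\Psi_k\pm\sigma\chi\sgn w_k$ satisfy (H3). Then there are numerical phases for which every estimate has worst-case error at least $\Lambda\sigma(1-Cd_*)$.}

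\medskip\noindent\emph{Proof.} Let $\eta_k=q_k/q_K$. By Eq.~\eqref{eq:H3}, $|\eta_k-1|\le d\le1/4$. By the quotient rule, $|\partial\eta_k|$ and $|\partial^2\eta_k|$ are at most a constant times $d$. Moreover,
\be
\frac{V_\star}{V_K}=\sum_k\frac{w_k}{\eta_k}\ge1-\tfrac43\Lambda d\ge\tfrac23 .
\ee
The same holds for the fits, so step (iii) is well defined.

Thus $m_k$ is a smooth function of the ratios $(\eta,\tilde\eta)$ on a fixed compact convex set, and it equals one when all the ratios do. It follows that $|m_k-1|$, $|\partial m_k|$ and $|\partial^2m_k|$ are at most a constant times $d$. Using $\omega m'=\partial m$ and $\omega^2m''=\partial^2m-\partial m$, we obtain
\be
\A[m_k]\le1+Cd_*,\qquad m_k\ge1-Cd_* .
\ee
Part (a) is now Theorem~2 with $r_k\le\sigma$.

For (b), take as numerical phases the inverse transforms of the $\Psi_k$, on a long time interval. They lie within $\sigma$ of the inverse transforms of both $\Psi_k^+$ and $\Psi_k^-$. Set $V_0^\pm=\sum_kw_kV_k^\pm$. As in the proof of Theorem~1, (H2) then holds for both families, with $R_k=0$. Applying Eq.~\eqref{eq:id} to the two families gives
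\be
q_0^+-q_0^-=2\sigma\chi''\sum_k|w_k|m_k\ge2\Lambda\sigma(1-Cd_*)\chi'' .
\ee
By Lemma~1 the two continuum phases are at least $2\Lambda\sigma(1-Cd_*)$ apart. Both are compatible with the same data. \hfill$\square$

\medskip
Both terms of Eq.~\eqref{eq:T3} are therefore necessary. The first has the exact constant, and the second is sharp to a factor $2+O(d_*)$. The hypothesis of (b) is mild. In the drag model, enlarge $B$ and $d$ by fixed factors and take $\chi''$ supported in $[\omega_a,2\omega_a]$. It then holds when $\sigma$ is a sufficiently small multiple of $N\delta_1$, the dephasing of the coarsest run.

\subsection{Accuracy}

We now combine Eqs.~\eqref{eq:bk}, \eqref{eq:simple} and \eqref{eq:T3}. Let $\lambda$, $\delta$ and $\mu$ refer to the coarsest run, and suppose $\Lambda b_1\le1/2$. The phase error $E=\|\hat\Psi-\Psi_0\|$ over the whole band obeys
\be
\label{eq:total}
\begin{aligned}
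E\le{}&\Lambda N\big\{2\delta\lambda^{K-1}+4\mu[\lambda+8(\delta+\mu)]^{K-1}\big\}\\
&+2\Lambda\sigma(1+Cd_*) .
\end{aligned}
\ee
In the drag model $\mu=0$ and $\lambda\propto\delta/T$. Two runs with a fixed resolution ratio then give
\be
\label{eq:two}
E=O(\delta^2T^{-3/8})+O(\sigma).
\ee
At fixed $\delta$, the truncation error of the extrapolated phase \emph{decreases} with the length of the run, although the error of each run grows like $N\delta$.

The bound translates into the accuracy standards of~\cite{LOB,BTB}. In the stationary-phase approximation, $\Psi$ is the Fourier phase up to a constant. Suppose the Fourier amplitude is known to a fraction $\alpha$. After alignment, the relative error of the Fourier waveform is then at most $\alpha+E$ at each frequency of $I$. The same bound holds for the relative noise-weighted error on that band, for any detector. Faithfulness at level $\varepsilon$ requires this error to be below $\varepsilon/\varrho$, where $\varrho$ is the signal-to-noise ratio. It is therefore met for $\varrho<\varepsilon/(\alpha+E)$. Only this paragraph uses the stationary-phase approximation.

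\section{Comparison with other extrapolation methods}
\label{sec:comp}

We test the earlier methods in the drag model with ideal data: $\sigma=0$, $\Gamma_k=\gamma h_k^p$ exactly, and $p_j=jp$. On these data Eq.~\eqref{eq:star} is exact with two runs. Below, $c_K$ denotes positive constants that depend only on $K$.

\subsection{Fixed time}

As in~\cite{BTB}, the runs are not aligned. They all start at $\omega_a$ with $t=\Phi=0$.

\medskip\noindent\textbf{Proposition 2.} \emph{(a) At every $t>0$ at which three runs are in the band, they over-converge:}
\be
\label{eq:over}
\frac{\Phi_1-\Phi_2}{\Phi_2-\Phi_3}>\frac{h_1^p-h_2^p}{h_2^p-h_3^p}.
\ee
\emph{(b) If $\tau_b/T\le\delta_1\le1/8$, all runs are in the band at $t=(1-2\delta_1)T$. At that time,}
\be
\label{eq:ft}
\Big|\sum_kw_k\Phi_k-\Phi_0\Big|\ge c_KN\delta_1^{5/8}\prod_k\frac{\delta_k}{\delta_1}.
\ee

\noindent\emph{Proof.} Equation~\eqref{eq:drag} has the solution $\tau=e^{-\Gamma t}(T-\int_0^te^{\Gamma s}ds)$. Hence
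\be
\omega(t;\Gamma)=\omega(t;0)\,e^{3\Gamma t/8}(1-Z)^{-3/8},
\ee
where
\be
Z=\frac{\int_0^t(e^{\Gamma s}-1)ds}{T-t}=\frac{\Gamma t^2}{2(T-t)}+\dots
\ee
All Taylor coefficients of $\omega$ in $\Gamma$ are positive, and the series converges while $Z<1$, that is, before coalescence. The same holds for $\Phi=\int_0^t\omega\,ds$. Thus $\Phi$ is increasing and strictly convex in $\Gamma$, which proves (a).

For (b), the inequality $\dot\tau\ge-(1+\delta_1)$ gives $\tau\ge\delta_1T\ge\tau_b$ at the stated time. By the remainder formula for polynomial interpolation, the error equals $\prod_k\Gamma_k$ times $\partial_\Gamma^K\Phi/K!$ at some point of $[0,\Gamma_1]$. The latter factor is at least its value at $\Gamma=0$, and hence at least
\be
\binom{K-5/8}{K}\int_0^t\omega(s;0)\Big[\frac{s^2}{2(T-s)}\Big]^Kds .
\ee
Keep only $s\in[(1-4\delta_1)T,t]$, an interval of length $2\delta_1T$. There $\omega(s;0)\ge\omega_a(4\delta_1)^{-3/8}$, and the bracket is at least $T/(32\delta_1)$. With $N\le\frac85\omega_aT$, this gives Eq.~\eqref{eq:ft}. \hfill$\square$

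\medskip
Over-convergence of the kind seen in~\cite{BTB} therefore occurs even for a scheme of exact order $p$. It does not by itself show that the hydrodynamics has lost accuracy. The same test applied to the rates $V_k(\omega)$ gives equality in Eq.~\eqref{eq:over}, and is the better diagnostic.

The exponent in Eq.~\eqref{eq:ft} does not improve with $K$. By Eq.~\eqref{eq:N}, the right-hand side is of order $(\delta_1T/\tau_b)^{5/8}$ at fixed resolution ratios. If instead $\delta_1>1/8$, the coarsest run coalesces by the time $T\ln(1+\delta_1)/\delta_1<0.95\,T$, and a fixed fraction of the phase is lost. A bounded error therefore requires $\delta_1T=O(\tau_b)$.

The advantage of Eq.~\eqref{eq:star} is not due to alignment. Anchor $\Psi_\star$ at the common initial data, and allow the $O(\lambda^2)$ term in $\Gamma$. Its unaligned error is then at most $\omega_b\int_I\beta q_\star\,d\omega=O(\delta_1^2)$, uniformly in $T$.

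\subsection{Time stretching and fixed frequency}

Time stretching~\cite{Hoto13,Hoto15} replaces $\Phi_k(t)$ by $\eta\,\Phi_k(t/\eta)$, and hence $\Psi_k$ by $\eta\Psi_k$. It is exact if and only if $V_k/V_0$ equals the constant $\eta$ throughout the band. In general $V_k/V_0$ is a frequency-dependent stretch factor, and Eq.~\eqref{eq:star} determines it.

Extrapolating $t(\omega)$ and $\Phi(\omega)$, or $Q_\omega$, at fixed frequency gives $\sum_kw_k\Psi_k$. Both methods are therefore linear combinations of the $\Psi_k$ with constant coefficients. The next bound holds even if these coefficients are chosen with knowledge of the answer.

\medskip\noindent\textbf{Proposition 3.} \emph{For every $K\ge1$ and all real numbers $v_1,\dots,v_K$,}
\be
\label{eq:lin}
\Big\|\sum_kv_k\Psi_k-\Psi_0\Big\|\ge c_KN\prod_k\frac{\delta_k}{1+\delta_k}.
\ee

\noindent\emph{Proof.} Put $x=\tau/T$ and $\theta_k=\delta_k/(1+\delta_k)$. Since $q_k=q_0/(1+\delta_kx)$, a common denominator gives
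\be
\sum_kv_kq_k-q_0=-q_0\,P(x)\prod_k\frac{\theta_k}{1-\theta_k+\theta_kx},
\ee
where $P$ is a \emph{monic} polynomial of degree $K$.

Restricting to $[\omega_a,2\omega_a]$ can only decrease the seminorm. With $z=\omega/\omega_a$ we have $x=z^{-8/3}$ and $q_0=\frac83(T/\omega_a)z^{-11/3}$. The restricted seminorm is thus $\frac83\omega_aT\,n_\theta(P)\prod_k\theta_k$. Here $n_\theta(P)$ is the seminorm on $1\le z\le2$ of a function with second derivative $z^{-11/3}P(x)/\prod_k(1-\theta_k+\theta_kx)$.

The quantity $n_\theta(P)$ is continuous in $(\theta,P)$, homogeneous in $P$, and positive for $P\ne0$. It therefore has a positive minimum over the compact set where $\theta\in[0,1]^K$, $\deg P\le K$, and the largest coefficient of $P$ has modulus one. A monic polynomial has largest coefficient of modulus at least one, and Eq.~\eqref{eq:lin} follows. \hfill$\square$

\medskip
Time stretching is the case $K=1$, however many runs are used to choose $\eta$. It can reduce the constant in the error $N\delta$, as found in~\cite{Hoto15}, but not its order.

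For two runs with Richardson weights, the error of $q$ is exactly $-q_0\prod_k\Gamma_k\tau/(1+\Gamma_k\tau)$. For small $\delta_k$ and $\omega_b\gg\omega_a$, Lemma~1 gives the phase error
\be
\frac{\delta_1\delta_2}{2}\int_{\omega_a}^\infty(\omega-\omega_a)\,q_0\,x^2\,d\omega=\frac{5}{336}N\delta_1\delta_2 .
\ee
This is only about $0.015$~rad for $N=100$ and $\delta_k\simeq0.1$. Our gain over fixed-frequency extrapolation thus matters mainly for long or coarse runs.

\begin{table}[t]
\caption{\label{tab:cost} Resolution for a fixed phase tolerance in the drag model as $T\to\infty$, at fixed $K$ and fixed resolution ratios. The first three rows are necessary conditions, even for ideal data. The last is sufficient, with $\Gamma=\gamma h^p+O(h^{2p})$ and $\sigma$ sufficiently below the tolerance. The cost is taken as $Th^{-4}$.}
\centering
\begin{tabular}{lcc}
\hline
Method & $h^p$ & Cost, $p=2$\\
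\hline
Fixed time, any $K$ & $T^{-2}$ & $T^{5}$\\
Time stretching & $T^{-13/8}$ & $T^{17/4}$\\
Fixed frequency, $K$ runs & $T^{-1-5/(8K)}$ & $T^{3+5/(4K)}$\\
Chirp rate, two runs & $T^{-1}$ & $T^{3}$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:cost} collects the consequences of Eqs.~\eqref{eq:two}, \eqref{eq:ft} and \eqref{eq:lin}. If a second-order scheme also has an $h^3$ term, a third run removes it, and the last row is unchanged.

Drift of the stars reduces the gain. If $\mu/\delta$ is a nonzero constant, Eq.~\eqref{eq:total} contains a term of order $(\mu/\delta)N\delta^K$. This still improves on the first two rows of the table. Relative to the third row it gains only a factor of order $\mu/\delta$, and not a power of $T$. The rest mass changed by up to $1\%$ in~\cite{BTB}, but by only about $10^{-4}\,\%$ in~\cite{Kiuchi17}. The other components of $y$ must be checked for each code.

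\section{Conclusions}

We have replaced the empirical extrapolation of inspiral phases by a procedure with a proven error bound, Eq.~\eqref{eq:T3}, valid on a band that may reach merger. The truncation term of the bound is exactly optimal under (H2), and the noise term is optimal to about a factor of two. In the drag model, two runs achieve a scaling with the inspiral length that fixed-time extrapolation, time stretching and fixed-frequency extrapolation of the phase cannot reach with any fixed number of runs. The same model shows that over-convergence and the failure of extrapolation near merger, both reported in~\cite{BTB}, can result simply from comparing runs at equal times.

The results have definite limits. Hypotheses (H1)--(H3) are not proved for any Einstein--Euler code, and Proposition~1 derives (H2) only from the modified equations~\eqref{eq:mod}. As with any extrapolation, the exponents and the remainder bounds must be supplied, for instance by estimates from an additional run. We have not reanalyzed NR data, so we claim no new error bar in radians for any published waveform. Amplitude errors, finite-radius extraction and the post-merger signal are not treated.

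The procedure needs only phases that existing convergence series already contain. Applying it to those series, beginning with the convergence test on $V_k(\omega)$, is the natural next step.

\appendix

\section{The aligned phase error}

Here we prove the two properties of Eq.~\eqref{eq:norm} used in the text. For $x_1<x_2<x_3$ in $I$, put $\vartheta=(x_3-x_2)/(x_3-x_1)$. Let $H$ be the tent function on $[x_1,x_3]$ that vanishes at both ends, with slope $\vartheta$ before $x_2$ and slope $\vartheta-1$ after. For $e\in C^2$,
\be
\label{eq:tent}
\vartheta e(x_1)+(1-\vartheta)e(x_3)-e(x_2)=\int_{x_1}^{x_3}He''\,d\omega .
\ee

\noindent\textbf{Lemma 1.} \emph{For $e\in C^2(I)$,}
\be
\label{eq:three}
\|e\|=\frac12\sup_{x_1<x_2<x_3}\Big|\int_{x_1}^{x_3}He''\,d\omega\Big| .
\ee
\emph{Consequently $|e''|\le F$ implies $\|e\|\le\D[F]$, and $e''\ge F\ge0$ implies $\|e\|\ge\D[F]$.}

\medskip\noindent\emph{Proof.} This is the classical three-point rule for best affine approximation. Each condition $|e(\omega)-\alpha_0-\alpha_1\omega|\le r$ defines a closed strip in the $(\alpha_0,\alpha_1)$ plane, and two different strips have compact intersection. By Helly's theorem, all the strips meet if and only if every three do.

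The left-hand side of Eq.~\eqref{eq:tent} annihilates affine functions, and the moduli of its coefficients sum to two. For three points, $r$ must therefore be at least half its modulus. A parallel shift of the chord attains this value, which proves Eq.~\eqref{eq:three}. Finally, $0\le H(\omega)\le G(x_2,\omega)$, with equality on the right when $x_1=\omega_a$ and $x_3=\omega_b$. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \emph{If $e,m\in C^2(I)$ and $W''=me''$, then $\|W\|\le\A[m]\,\|e\|$.}

\medskip\noindent\emph{Proof.} Subtract an affine function from $e$ so that $\max_I|e|=\|e\|$. Integrating by parts twice on each side of $x_2$ gives
\be
\begin{aligned}
\int Hme''={}&\vartheta(me)(x_1)+(1-\vartheta)(me)(x_3)\\
&-(me)(x_2)+\int(2H'm'+Hm'')\,e .
\end{aligned}
\ee
Since $|H'|\le1$ and $0\le H\le\omega-\omega_a$, the modulus is at most $2\A[m]\|e\|$. Now apply Eq.~\eqref{eq:three} to $W$. \hfill$\square$

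\begin{thebibliography}{99}

\bibitem{BTB} S.~Bernuzzi, M.~Thierfelder and B.~Br\"ugmann, Phys.\ Rev.\ D \textbf{85}, 104030 (2012), arXiv:1109.3611.

\bibitem{Radice} D.~Radice, L.~Rezzolla and F.~Galeazzi, arXiv:1502.00551.

\bibitem{BD} S.~Bernuzzi and T.~Dietrich, Phys.\ Rev.\ D \textbf{94}, 064062 (2016), arXiv:1604.07999.

\bibitem{Kiuchi25} K.~Kiuchi, arXiv:2508.10981.

\bibitem{Kiuchi17} K.~Kiuchi et al., Phys.\ Rev.\ D \textbf{96}, 084060 (2017), arXiv:1708.08926.

\bibitem{Kiuchi20} K.~Kiuchi et al., Phys.\ Rev.\ D \textbf{101}, 084006 (2020), arXiv:1907.03790.

\bibitem{Dietrich} T.~Dietrich et al., Phys.\ Rev.\ D \textbf{100}, 044003 (2019), arXiv:1905.06011.

\bibitem{GRACE} C.~Musolino et al., arXiv:2607.09854.

\bibitem{Hoto13} K.~Hotokezaka, K.~Kyutoku and M.~Shibata, Phys.\ Rev.\ D \textbf{87}, 044001 (2013).

\bibitem{Hoto15} K.~Hotokezaka, K.~Kyutoku, H.~Okawa and M.~Shibata, Phys.\ Rev.\ D \textbf{91}, 064060 (2015), arXiv:1502.03457.

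\bibitem{Kuan} H.-J.~Kuan et al., arXiv:2506.02115.

\bibitem{Baker1} J.~G.~Baker, J.~R.~van Meter, S.~T.~McWilliams, J.~Centrella and B.~J.~Kelly, Phys.\ Rev.\ Lett.\ \textbf{99}, 181101 (2007), arXiv:gr-qc/0612024.

\bibitem{Baker2} J.~G.~Baker et al., Phys.\ Rev.\ D \textbf{75}, 124024 (2007), arXiv:gr-qc/0612117.

\bibitem{Baiotti} L.~Baiotti, T.~Damour, B.~Giacomazzo, A.~Nagar and L.~Rezzolla, Phys.\ Rev.\ D \textbf{84}, 024017 (2011), arXiv:1103.3874.

\bibitem{BNTB} S.~Bernuzzi, A.~Nagar, M.~Thierfelder and B.~Br\"ugmann, Phys.\ Rev.\ D \textbf{86}, 044030 (2012), arXiv:1205.3403.

\bibitem{Prasad} V.~Prasad et al., arXiv:2610.19688.

\bibitem{HLW} E.~Hairer, C.~Lubich and G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed.\ (Springer, 2006).

\bibitem{MR} C.~A.~Micchelli and T.~J.~Rivlin, in \emph{Optimal Estimation in Approximation Theory} (Plenum, 1977), p.~1.

\bibitem{Takatsy} J.~Tak\'atsy et al., arXiv:2505.09513.

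\bibitem{LOB} L.~Lindblom, B.~J.~Owen and D.~A.~Brown, Phys.\ Rev.\ D \textbf{78}, 124020 (2008).

\end{thebibliography}

\end{document}
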